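\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\St}{\mathcal S}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\otp}{otp}

\title{Subspaces and powers of weak Asplund spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the weak Asplund property by a topological condition on the dual ball, for all Banach spaces that have a fundamental biorthogonal system and a density of uncountable cofinality. For these spaces the property passes to closed subspaces, finite powers and dense linear images. In contrast, if $V=L$, then for every $n$ there is a Banach space whose $n$-th power is weak Asplund and whose $(n+1)$-st power is not.
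\end{abstract}

\section{Introduction}

A Banach space is \emph{weak Asplund} if every continuous convex function on an open convex subset of it is G\^ateaux differentiable on a residual set. The class goes back to Asplund \cite{As}. It contains all separable spaces and, by \cite{PPN}, all spaces with a G\^ateaux smooth norm. G\^ateaux differentiability is far less rigid than Fr\'echet differentiability. Cobollo and H\'ajek \cite{CH} showed that a G\^ateaux smooth norm on $\ell_1$ can be octahedral, and Dantas, Kaasik and Perreau \cite{DKP} found a smooth space with the Daugavet property. As \cite{CH} points out, the smoothness of such norms cannot come from the usual condition on the dual, namely rotundity.

The same difficulty affects the weak Asplund property itself. Stegall \cite{St} found a sufficient condition on the weak$^*$ topology of the dual ball, with excellent permanence properties, but Kalenda \cite{K2} proved that it consistently fails to be necessary. For lack of a necessary condition, the behaviour of weak Asplund spaces under subspaces and products has remained a problem since the work of Larman and Phelps \cite{LP}; see \cite{Fa}, and \cite{CF,KMS,MS} for related classes. Shang has recently announced a positive answer for $X\times\RR$ \cite{Sh1}, and a subspace theorem for the weaker property with ``dense'' in place of ``residual'' \cite{Sh2}. Neither is used here.

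Write $\St(\kappa)$ for the class of compact spaces that satisfy Stegall's condition for test spaces of weight at most $\kappa$ (Subsection \ref{sub:prel}). It is known that $B_{X^*}\in\St(\dens X)$ makes $X$ weak Asplund \cite{K2}. Our first theorem is the converse.

\begin{theorem}\label{thm:char}
Let $X$ be a Banach space whose density $\kappa$ has uncountable cofinality. Suppose that $X$, or a quotient of $X$, has a fundamental biorthogonal system of cardinality $\kappa$. Then $X$ is weak Asplund if and only if $(B_{X^*},w^*)\in\St(\kappa)$. In that case the following spaces are weak Asplund too:
\begin{enumerate}[(a)]
\item every closed subspace of $X$;
\item every finite power of $X$, and the sum $c_0(X)$;
\item every Banach space $Y$ for which there is a bounded operator $X\to Y$ with dense range.
\end{enumerate}
\end{theorem}

The hypothesis on biorthogonal systems is mild. It holds for every space with a Markushevich basis, in particular for weakly Lindel\"of determined and Plichko spaces \cite{HMVZ}. It also holds for the spaces in \cite{KMS,K2}, which have $c_0(\kappa)$ as a quotient. Under the Proper Forcing Axiom it is automatic at density $\aleph_1$.

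\begin{corollary}[PFA]\label{cor:pfa}
A Banach space $X$ of density at most $\aleph_1$ is weak Asplund if and only if $B_{X^*}\in\St(\omega_1)$. The class of these spaces is closed under closed subspaces, finite products and dense linear images.
\end{corollary}

Our second theorem shows that the hypothesis cannot be omitted.

\begin{theorem}[$V=L$]\label{thm:power}
For every $n\ge1$ there is a Banach space $W$ of density $\aleph_2$ such that $W^n$ is weak Asplund and $W^{n+1}$ is not. Moreover, there is a bounded operator with dense range from $W$ into a space that is not weak Asplund.
\end{theorem}

In particular, ZFC (if consistent) does not prove that the square of a weak Asplund space is weak Asplund.

\medskip

Both theorems rest on one construction. Given a minimal usco map $F$ into the dual ball, we build a convex function whose subdifferentials at generic points contain translates of the generic values of $F$. Small perturbations along a biorthogonal system decide which value appears. In Theorem \ref{thm:char} the obstacle is that $F$ reacts to these perturbations as well, and much more strongly. We overcome it by using the weak Asplund property a second time. In Theorem \ref{thm:power} the exponent enters through linear algebra: a generic $n\times n$ matrix is onto, while an $(n+1)\times n$ matrix never is.

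Two questions are left open. We do not know whether Theorem \ref{thm:char} holds for uncountable densities of countable cofinality, and we have no ZFC example as in Theorem \ref{thm:power}.

\medskip

After the preliminaries below, Section \ref{sec:constr} describes the convex function and extracts a criterion for generic single-valuedness, Proposition \ref{prop:crit}. Section \ref{sec:char} proves Theorem \ref{thm:char} and its corollary. Section \ref{sec:power} builds the space of Theorem \ref{thm:power}, whose two powers are treated in Subsections \ref{sub:n} and \ref{sub:n+1}.

\subsection{Preliminaries and notation}\label{sub:prel}

Banach spaces are real, products carry the maximum norm, and dual balls carry the weak$^*$ topology. For $A\subset Y^*$ and $y\in Y$ we put $A(y)=\{y^*(y):y^*\in A\}$. A biorthogonal system is \emph{fundamental} if its vectors span a dense subspace.

We use two facts about an arbitrary topological space $P$ \cite[Section 8]{Ke}. By the Banach category theorem, a set that is meagre in each member of a family of open sets is meagre in their union. Hence a set is residual if every nonempty open set contains a nonempty open set in which it is residual. In the Banach--Mazur game, players I and II alternately choose decreasing nonempty open sets. A set is residual if II has a strategy that forces the intersection into it.

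By the first fact, the weak Asplund property can be tested on Lipschitz convex functions defined on the whole space. The property passes to quotients \cite{Fa}.

An \emph{usco} is an upper semicontinuous map with nonempty compact values. It is \emph{minimal} if its graph contains that of no other usco. We write $F(U)=\bigcup_{p\in U}F(p)$. A compact Hausdorff space $K$ belongs to $\St(\kappa)$ if every minimal usco from a Baire space of weight at most $\kappa$ into $K$ is single-valued on a residual set. The following facts are standard \cite[Chapters 3 and 5]{Fa}. Their proofs do not change the domain of the usco, so they respect the bound on the weight.

\begin{enumerate}[(F1)]
\item Every usco contains a minimal one. If $F$ is minimal, $U$ and $O$ are open, and $F(U)$ meets $O$, then $F(U')\subset O$ for some nonempty open $U'\subset U$. Minimality survives restriction to open sets and composition with continuous maps into Hausdorff spaces.
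\item $\St(\kappa)$ contains all metrizable compacta and the dual balls of Asplund spaces. It is closed under closed subspaces, countable products and continuous images.
\item If $\dens Y\le\kappa$ and $B_{Y^*}\in\St(\kappa)$, then $Y$ is weak Asplund. Indeed, a convex function is G\^ateaux differentiable wherever a fixed minimal usco inside its subdifferential is single-valued.
\end{enumerate}

\section{The construction of the convex function}\label{sec:constr}

Throughout this section $Y$ is a Banach space, $F\colon P\to B_{Y^*}$ is a minimal usco, and $\eps_m=1/m!$. We label the nodes of a tree by open subsets of $P$ and attach a sublinear function to each node. A small perturbation of $y$ will then steer the supremum of these functions into a chosen part of the tree.

\begin{definition}
A \emph{scheme} for $F$ consists of:
\begin{itemize}
\item a biorthogonal system $(x_\gamma,w_\gamma)_{\gamma\in\Gamma}$ in $Y$ with $\|w_\gamma\|\le1$ and $\|x_\gamma\|\le C$, and a partition $\Gamma=\bigcup_{m\ge1}\Gamma_m$;
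\item a dense linear subspace $Y_0\subset Y$ containing every $x_\gamma$;
\item a tree $T$ of finite sequences $(\gamma_1,\dots,\gamma_m)$ with $\gamma_i\in\Gamma_i$, and nonempty open sets $U_\sigma\subset P$ $(\sigma\in T)$ that decrease along $T$.
\end{itemize}
With $N_\sigma=\{\gamma:\sigma\cat\gamma\in T\}$, we require for every $\sigma\in T$:
\begin{enumerate}[(S1)]
\item $\diam F(U_\sigma)(x_\gamma)\le\eps_{|\sigma|+1}/4$ for all $\gamma\in N_\sigma$;
\item for every $y\in Y_0$ and every nonempty open $U\subset U_\sigma$ there is $\gamma\in N_\sigma$ with $w_\gamma(y)=0$ and $U_{\sigma\cat\gamma}\subset U$.
\end{enumerate}
\end{definition}

Fix a scheme. For $\sigma=(\gamma_1,\dots,\gamma_m)\in T$ put
\[
\varphi_\sigma=\sum_{i=1}^m\eps_iw_{\gamma_i},\qquad
h_\sigma(y)=\varphi_\sigma(y)+\sup F(U_\sigma)(y),\qquad
g_\sigma=\sup_{\tau\supseteq\sigma}h_\tau ,
\]
and let $g=g_\emptyset$. These functions are sublinear and $3$-Lipschitz. We call $\sigma$ \emph{dominant at $y$} if
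\[
\sup_{\tau\not\supseteq\sigma}h_\tau(y)<g(y).
\]
This is an open condition on $y$, and it implies $g(y)=g_\sigma(y)$. The empty node is dominant everywhere.

\begin{lemma}\label{lem:open}
Let $y\in Y_0$ and $t<h_\sigma(y)$. There is a nonempty open $U\subset U_\sigma$ such that $\varphi_\sigma(y)+y^*(y)>t$ for all $y^*\in F(U)$. Every nonempty open $U'\subset U$ contains $U_{\sigma\cat\gamma}$ for some $\gamma\in N_\sigma$ with $h_{\sigma\cat\gamma}(y)>t$.
\end{lemma}

\begin{proof}
The first assertion is (F1). For the second, (S2) gives $\gamma$ with $U_{\sigma\cat\gamma}\subset U'$ and $\varphi_{\sigma\cat\gamma}(y)=\varphi_\sigma(y)$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\sigma$ be dominant at $y\in Y_0$, and let $m=|\sigma|+1$. For every $r>0$ there is $\gamma\in N_\sigma$ with
\begin{equation}\label{eq:near}
g_{\sigma\cat\gamma}(y)>g(y)-r\eps_m/2 .
\end{equation}
For all sufficiently small $r>0$, and every $\gamma\in N_\sigma$ satisfying \eqref{eq:near}, the node $\sigma\cat\gamma$ is dominant at $y+rx_\gamma$.
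\end{lemma}

\begin{proof}
Lemma \ref{lem:open} gives $h_\sigma(y)\le\sup_\gamma h_{\sigma\cat\gamma}(y)$. Hence $g(y)=g_\sigma(y)=\sup_\gamma g_{\sigma\cat\gamma}(y)$, which is the first claim.

Take $r$ so small that $\sigma$ is dominant on the closed ball of radius $Cr$ about $y$. Let $\gamma$ satisfy \eqref{eq:near}, and put $y'=y+rx_\gamma$ and $t=\inf F(U_\sigma)(x_\gamma)$. If $\tau\supseteq\sigma\cat\gamma$, then $\varphi_\tau(x_\gamma)=\eps_m$, so $h_\tau(y')\ge h_\tau(y)+r(t+\eps_m)$. Therefore
\[
g(y')>g(y)+r(t+\eps_m/2).
\]
If $\tau$ extends $\sigma$ but not $\sigma\cat\gamma$, then $\varphi_\tau(x_\gamma)=0$, and (S1) gives
\[
h_\tau(y')\le g(y)+r(t+\eps_m/4).
\]
The nodes that do not extend $\sigma$ are handled by the dominance of $\sigma$ at $y'$.
\end{proof}

\subsection{Generic single-valuedness}

We now transfer a residual set from $Y$ to $P$. The use of the Banach--Mazur game in questions of differentiability goes back at least to \cite{PPN}.

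\begin{proposition}\label{prop:crit}
Let $Y$ be weak Asplund. Suppose that for every nonempty open $V\subset Y$ and every $\eps>0$ there are $y\in V\cap Y_0$, $\sigma\in T$ and $0<\eta\le\eps$ such that
\begin{enumerate}[(i)]
\item $h_\sigma(y)>g(y)-\eta$;
\item if $\gamma\in N_\sigma$ and $h_{\sigma\cat\gamma}(y)>g(y)-\eta$, then $\sigma\cat\gamma$ is dominant at some point of $V$.
\end{enumerate}
Then $F$ is single-valued on a residual subset of some nonempty open subset of $P$.
\end{proposition}

\begin{proof}
By the hypothesis and Lemma \ref{lem:open}, for every $V$ and $\eps$ there are $y\in V$, $\sigma\in T$ and a nonempty open $U\subset U_\sigma$ such that
\begin{equation}\label{eq:good}
\varphi_\sigma(y)+y^*(y)>g(y)-\eps\qquad\text{for all }y^*\in F(U),
\end{equation}
and such that every nonempty open subset of $U$ contains $U_\tau$ for some node $\tau$ that is dominant at a point of $V$. Call $(y,\sigma,U)$ a \emph{triple for} $(V,\eps)$.

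Choose dense open sets $G_k\subset Y$ such that $g$ is G\^ateaux differentiable on $\bigcap_kG_k$. Let $V_0=Y$, and let $(y_0,\sigma_0,U_0)$ be a triple for $(V_0,1)$. We describe a strategy for II in the game on $U_0$.

In round $k\ge1$, player I plays $U'\subset U_{k-1}$. Take a node $\tau$ with $U_\tau\subset U'$ that is dominant at a point of $V_{k-1}$. There are $\delta>0$ and an open ball $V_k$ of radius less than $1/k$ such that
\[
\overline{V_k}\subset V_{k-1}\cap G_k
\qquad\text{and}\qquad
\sup_{\upsilon\not\supseteq\tau}h_\upsilon<g-\delta\ \text{ on }V_k .
\]
Let $(y_k,\sigma_k,U_k)$ be a triple for $(V_k,\min\{\delta,1/k\})$. By \eqref{eq:good} we have $h_{\sigma_k}(y_k)>g(y_k)-\delta$. Thus $\sigma_k\supseteq\tau$ and $U_k\subset U'$. Player II plays $U_k$.

The points $y_k$ converge to some $y\in\bigcap_kG_k$. Let $\varphi$ be a weak$^*$ cluster point of $(\varphi_{\sigma_k})$, and let $p\in\bigcap_kU_k$. For every $y^*\in F(p)$ we have $\varphi_{\sigma_k}+y^*\le g$ on $Y$, while \eqref{eq:good} gives
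\[
(\varphi_{\sigma_k}+y^*)(y)\ge g(y)-1/k-6\|y-y_k\| .
\]
So $\varphi+y^*\le g$, with equality at $y$. This means that $\varphi+F(p)\subset\partial g(y)$. Since $\partial g(y)$ is a singleton, so is $F(p)$.
\end{proof}

\section{Spaces with a fundamental biorthogonal system}\label{sec:char}

The main task is to arrange (S1). We show that otherwise there is an uncountable independent family in the sense of Rosenthal. A classical argument with irreducible maps then produces a nowhere differentiable convex function.

\begin{lemma}\label{lem:flat}
Let $X$ be weak Asplund and $F\colon P\to B_{X^*}$ a minimal usco. Let $(x_\gamma)_{\gamma\in\Delta}$ be a bounded family in $X$, where $\kappa=|\Delta|$ has uncountable cofinality. For every $\eps>0$, every nonempty open $U\subset P$ contains a nonempty open $U'$ such that
\[
\diam F(U')(x_\gamma)\le\eps\qquad\text{for $\kappa$ many }\gamma\in\Delta .
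\]
\end{lemma}

\begin{proof}
Say that $\gamma$ \emph{crosses} an interval $[a,b]$ on $U'$ if $F(U')(x_\gamma)$ has a point below $a$ and a point above $b$. If $\diam F(U')(x_\gamma)>\eps$, then $\gamma$ crosses one of finitely many fixed intervals $[j\eps/3,(j+1)\eps/3]$. We treat these intervals one after another, shrinking $U$ and $\Delta$ each time. So it suffices, for fixed $a<b$, to find $U'$ on which $\kappa$ many indices do not cross $[a,b]$.

Suppose that there is no such $U'$. By recursion on $\xi<\omega_1$ we choose indices $\gamma_\xi$ and, for all disjoint finite $I,J\subset\omega_1$, nonempty open sets $U_{I,J}\subset U$ such that
\[
F(U_{I,J})(x_{\gamma_\xi})\subset(-\infty,a)\ \ (\xi\in I),\qquad
F(U_{I,J})(x_{\gamma_\xi})\subset(b,\infty)\ \ (\xi\in J).
\]
Start with $U_{\emptyset,\emptyset}=U$. At stage $\xi$ only countably many sets $U_{I,J}$ have been chosen. On each of them, fewer than $\kappa$ indices fail to cross $[a,b]$. As $\kappa$ has uncountable cofinality, some $\gamma_\xi$ crosses on all of them. Now (F1) provides $U_{I\cup\{\xi\},J}$ and $U_{I,J\cup\{\xi\}}$.

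Let $H$ be the compact set of all $x^*\in B_{X^*}$ with $x^*(x_{\gamma_\xi})\notin(a,b)$ for every $\xi$. Recording the side on which each value falls gives a continuous map $q\colon H\to\{0,1\}^{\omega_1}$. By compactness, $q$ is onto. Let $H_0\subset H$ be a minimal compact set that $q$ maps onto. By minimality, every nonempty relatively open subset of $H_0$ contains $H_0\cap q^{-1}(O)$ for some nonempty basic open set $O$.

Put $s(x)=\max H_0(x)$, and fix $x\in X$. Apply the last observation to the slices
\[
\{x^*\in H_0:x^*(x)>s(x)-1/k\},\qquad k\in\NN .
\]
The resulting basic sets involve only countably many coordinates; let $\xi$ be a different one. Then each slice contains a functional that is at most $a$ at $x_{\gamma_\xi}$, and one that is at least $b$ there. Weak$^*$ cluster points of these two sequences are distinct elements of $\partial s(x)$. Thus $s$ is nowhere G\^ateaux differentiable, a contradiction.
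\end{proof}

\begin{proposition}\label{prop:main}
Let $\kappa$ have uncountable cofinality. If $X$ is weak Asplund and has a quotient with a fundamental biorthogonal system of cardinality at least $\kappa$, then $B_{X^*}\in\St(\kappa)$.
\end{proposition}

\begin{proof}
Pull the functionals of the system back to $X$, lift the vectors, and normalize the functionals. Since $\kappa$ has uncountable cofinality, we may pass to a subsystem $(x_\gamma,w_\gamma)_{\gamma\in\Gamma}$ with $|\Gamma|=\kappa$, $\|w_\gamma\|=1$ and $\sup\|x_\gamma\|<\infty$. The subspace
\[
Y_0=\{x\in X: w_\gamma(x)=0\text{ for all but finitely many }\gamma\}
\]
is dense, because it contains the preimage of a dense subspace of the quotient. Split $\Gamma$ into sets $\Gamma_m$ of cardinality $\kappa$.

Let $F\colon P\to B_{X^*}$ be a minimal usco, where $P$ has a base $\BB$ of at most $\kappa$ nonempty sets. Let $\BB_m$ consist of those $B\in\BB$ for which $\diam F(B)(x_\gamma)\le\eps_m/4$ for $\kappa$ many $\gamma\in\Gamma_m$. By Lemma \ref{lem:flat}, every nonempty open set contains a member of $\BB_m$.

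Take $U_\emptyset\in\BB_1$. Suppose that $\sigma$ has length $m-1$ and $U_\sigma\in\BB_m$. Put
\[
N_\sigma=\{\gamma\in\Gamma_m:\diam F(U_\sigma)(x_\gamma)\le\eps_m/4\}.
\]
As $|N_\sigma|=\kappa$, we can let the sets $U_{\sigma\cat\gamma}$ $(\gamma\in N_\sigma)$ list the members of $\BB_{m+1}$ contained in $U_\sigma$, each infinitely often. This defines a scheme.

We check the hypothesis of Proposition \ref{prop:crit}. Given $V$ and $\eps$, take $y_0\in V\cap Y_0$. Choose $m$ such that $w_\gamma(y_0)=0$ for all $\gamma\in\bigcup_{k\ge m}\Gamma_k$. Apply Lemma \ref{lem:step} $m-1$ times, starting from the empty node. This gives $y\in V\cap Y_0$ and a node $\sigma$ of length $m-1$ that is dominant at $y$.

Only vectors $x_\gamma$ with $\gamma\in\bigcup_{k<m}\Gamma_k$ were added to $y_0$. So $\varphi_\tau(y)=\varphi_\sigma(y)$, and hence $h_\tau(y)\le h_\sigma(y)$, for all $\tau\supseteq\sigma$. Consequently
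\[
h_\sigma(y)=g(y).
\]
Now take $r$ small enough for Lemma \ref{lem:step}, and such that $y+rx_\gamma\in V$ for all $\gamma$. Then (i) and (ii) hold with $\eta=\min\{\eps,r\eps_m/2\}$.

Thus $F$ is generically single-valued on some nonempty open set. The same applies to the restriction of $F$ to any nonempty open set, and the Banach category theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
The equivalence follows from Proposition \ref{prop:main} and (F3). All the spaces in (a)--(c) have density at most $\kappa$. The dual ball in (a) is a continuous image of $B_{X^*}$. The dual balls in (b) embed in $(B_{X^*})^{\NN}$. In (c), the adjoint operator embeds $B_{Y^*}$ in a multiple of $B_{X^*}$. Apply (F2) and (F3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pfa}]
Todor\v cevi\'c \cite{To} proved that, under PFA, every Banach space of density $\aleph_1$ has a quotient with a Schauder basis of length $\omega_1$. So Theorem \ref{thm:char} applies to these spaces. Separable spaces have metrizable dual balls. The permanence properties follow from (F2) and (F3) as above.
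\end{proof}

\section{Powers of weak Asplund spaces}\label{sec:power}

The space of Theorem \ref{thm:power} is a product $W=X\times Z$. The dual ball of $X$ lies in $\St(\omega_1)$ but not in $\St(\omega_2)$. The factor $Z$ is built so that convex functions on $W^n$ involve only $\aleph_1$ coordinates near a generic point, while $Z^{n+1}$ has enough room to detect the failure of $\St(\omega_2)$. We begin with the detection, which is a theorem of ZFC.

\subsection{A criterion for products}

The use of increasing sequences of ordinals below is inspired by the barely Baire spaces of Fleissner and Kunen \cite{FK}.

\begin{proposition}\label{prop:prod}
Let $(e_\gamma,e_\gamma^*)_{\gamma<\omega_2}$ be a bounded biorthogonal system in a Banach space $E$, and let $(\Gamma_m)$ be a partition of $\omega_2$ into unbounded sets. Suppose that for every $z\in E$:
\begin{enumerate}[(a)]
\item $e^*_\gamma(z)=0$ for all sufficiently large $\gamma$;
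\item $\liminf_m|e^*_{\gamma_m}(z)|=0$ whenever $\gamma_1<\gamma_2<\cdots$ and $\gamma_m\in\Gamma_m$.
\end{enumerate}
If $X\times E$ is weak Asplund, then $B_{X^*}\in\St(\omega_2)$.
\end{proposition}

\begin{proof}
After rescaling, $\|e_\gamma^*\|\le1$ and $\|e_\gamma\|\le C$. Let $Y=Y_0=X\times E$, $x_\gamma=(0,e_\gamma)$ and $w_\gamma=(0,e_\gamma^*)$. Let $F\colon P\to B_{X^*}\subset B_{Y^*}$ be a minimal usco, where $P$ has a base $\BB$ of at most $\aleph_2$ nonempty sets.

Choose pairwise disjoint unbounded sets $\Gamma_{\sigma,B}\subset\Gamma_{|\sigma|+1}$ for $\sigma\in\omega_2^{<\omega}$ and $B\in\BB$. Put $U_\emptyset=P$. The successors of a node $\sigma$ are the sequences $\sigma\cat\gamma$ such that $\gamma$ exceeds all entries of $\sigma$ and lies in $\Gamma_{\sigma,B}$ for some $B\subset U_\sigma$. For these we set $U_{\sigma\cat\gamma}=B$. Condition (S1) is trivial, and (S2) follows from (a). The sets $N_\sigma$ are pairwise disjoint, so for $\gamma\in N_\sigma$,
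\begin{equation}\label{eq:exact}
h_\tau(y+rx_\gamma)=
\begin{cases}
h_\tau(y)+r\eps_{|\sigma|+1}&\text{if }\tau\supseteq\sigma\cat\gamma,\\
h_\tau(y)&\text{otherwise.}
\end{cases}
\end{equation}

Given $V$ and $\eps$, choose $y_0$ and $0<r<\min\{1,\eps\}$ such that the ball of radius $(C+1)r$ about $y_0$ lies in $V$. Repeated use of Lemma \ref{lem:step} gives a branch $\gamma_1<\gamma_2<\cdots$ and points $y_m$ such that $\|y_m-y_0\|<r/4$ and $\sigma_m=(\gamma_1,\dots,\gamma_m)$ is dominant at $y_m$. By (b), and since $\sum_{k>m}\eps_k=o(\eps_m)$, there is $m$ with
\[
|w_{\gamma_m}(y_0)|<r/4,\qquad(\|y_0\|+1)\sum_{k>m}\eps_k<r\eps_m/4 .
\]
Put $y=y_m$, $\sigma=\sigma_{m-1}$ and $\eta=r\eps_m$. Then
\[
g(y)=g_{\sigma_m}(y)\le h_\sigma(y)+r\eps_m/2+r\eps_m/4<h_\sigma(y)+\eta .
\]
If $h_{\sigma\cat\gamma}(y)>g(y)-\eta$, then \eqref{eq:exact} shows that $\sigma\cat\gamma$ is dominant at $y+rx_\gamma\in V$. So Proposition \ref{prop:crit} applies, and we conclude as in Proposition \ref{prop:main}.
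\end{proof}

From now on we assume $V=L$.

\subsection{The space $X$}

We use a split Cantor set of the kind introduced for this purpose by Kalenda \cite{K1,K2}; see also \cite{KMS}. The passage from the set of split points to the dual ball follows those papers. The set itself is obtained by adapting Jensen's proof of $\diamondsuit^+$ in $L$.

Let $\CC=\{0,1\}^{\omega\times\omega}$, ordered lexicographically by means of an enumeration of $\omega\times\omega$. For a sequence $p$ of ordinals define $\rho(p)\in\CC$ by
\[
\rho(p)(i,j)=1\iff p(i)\le p(j).
\]
The order type of the range of $p$ depends only on $\rho(p)$, and we call it the \emph{length} of $\rho(p)$. Give $\omega_2^\omega$ the product of the discrete topologies. It is completely metrizable of weight $\omega_2$, and $\rho$ is continuous on it, with nowhere dense fibres.

\begin{lemma}\label{lem:A}
There is a set $A\subset\CC$ of cardinality at most $\aleph_1$ such that:
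\begin{enumerate}[(i)]
\item $\rho^{-1}(A)$ is not meagre in $\omega_2^\omega$;
\item if $Q$ has weight at most $\omega_1$ and $f\colon Q\to\CC$ is continuous with nowhere dense fibres, then $f^{-1}(A)$ is meagre.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a countable ordinal $\nu$ \emph{adequate} if $L_\nu$ satisfies ZFC without the power set axiom, together with ``$\omega_2$ exists''. For each adequate $\nu$ fix a sequence $p_\nu$ that is generic over $L_\nu$ for the tree $(\omega_2^{L_\nu})^{<\omega}$. Then $\rho(p_\nu)$ has length $\omega_2^{L_\nu}$.

For $\delta<\omega_1$ let $R_\delta$ be the set of adequate $\nu$ with $\omega_1^{L_\nu}\le\delta$. It is countable, since $\delta$ becomes countable at a countable level of $L$. Put
\[
\ell(\delta)=\sup_{\nu\in R_\delta}\omega_2^{L_\nu},\qquad
A_\delta=\{\rho(p_\nu):\nu\in R_\delta,\ \omega_2^{L_\nu}=\ell(\delta)\},\qquad
A=\bigcup_{\delta<\omega_1}A_\delta .
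\]

(i) Given dense subsets $D_k$ of the tree $\omega_2^{<\omega}$, we must find $p\in\rho^{-1}(A)$ with an initial segment in each $D_k$. Let $M\prec L_{\omega_3}$ consist of the elements definable from the sequence $(D_k)$. Let $c\colon M\to L_\nu$ be the transitive collapse, and put $\delta=\omega_1^{L_\nu}$.

Every element of $L_\nu$ is definable from one fixed parameter, so $L_\nu$ is countable in $L_{\nu+\omega}$. Hence every $\nu'\in R_\delta$ satisfies $\nu'\le\nu$, and so $\omega_2^{L_{\nu'}}\le\omega_2^{L_\nu}$. Therefore $\rho(p_\nu)\in A_\delta$. The sequence $p=c^{-1}\circ p_\nu$ meets every $D_k$, and $\rho(p)=\rho(p_\nu)$.

(ii) Let $\BB$ be a base of at most $\aleph_1$ nonempty sets, ordered by inclusion, and let $\theta$ be a large regular cardinal. Consider countable $M\prec L_\theta$ containing $Q$, $\BB$, $f$ and $(A_\delta)_\delta$. Call $q\in Q$ \emph{generic over $M$} if every dense subset of $\BB$ that lies in $M$ has a member $B\in M$ with $q\in B$.

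The points that are generic over some such $M$ form a residual set. Indeed, player II can build $M$ as the union of an increasing chain of countable elementary submodels that contain his moves, while playing a member of each dense set that appears.

Let $q$ be generic over $M$, let $L_\nu$ be the collapse of $M$, and put $\delta=M\cap\omega_1=\omega_1^{L_\nu}$. We show that $f(q)\notin A_{\delta'}$ for every $\delta'$.

If $\delta'<\delta$, then $A_{\delta'}\subset M$. For $a\in M\cap\CC$, the basic sets that miss $f^{-1}(a)$ form a dense set in $M$, so $f(q)\ne a$.

Now let $\delta'\ge\delta$. The filter $\{B\in\BB\cap M:q\in B\}$ collapses to a filter $G$ that is generic over $L_\nu$, for a forcing of size at most $\omega_1^{L_\nu}$. So $\omega_2^{L_\nu}$ is uncountable in $L_\nu[G]$. By continuity, $G$ decides every coordinate of $f(q)$, so $f(q)\in L_\nu[G]$. If $f(q)$ belonged to $A_{\delta'}$, its length $\ell(\delta')\ge\omega_2^{L_\nu}$ would be countable in $L_\nu[G]$. This is impossible.
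\end{proof}

Let $K=(\CC\times\{0\})\cup(A\times\{1\})$ with the lexicographic order topology. It is compact, and the projection $\pi\colon K\to\CC$ is continuous. Put $X=C(K)$. For $a\in A$ let $u_a$ be the indicator of the clopen set $\{k\in K:k\ge(a,1)\}$. The indicators of clopen final segments span a dense subspace of $X$, and each of them either factors through $\pi$ or is some $u_a$. In particular $\dens X\le\aleph_1$.

\begin{lemma}\label{lem:X}
$B_{X^*}$ belongs to $\St(\omega_1)$ but not to $\St(\omega_2)$.
\end{lemma}

\begin{proof}
Let $F$ be a minimal usco contained in the map $p\mapsto\pi^{-1}(\rho(p))$ from $\omega_2^\omega$ into $K\subset B_{X^*}$. For each $k$, the points $p$ at which $\rho$ attains its maximum or minimum over the cylinder determined by $p|k$ form a closed nowhere dense set. Suppose that $p$ lies in none of these sets and $\rho(p)=a\in A$. Then $\rho$ takes values on both sides of $a$ arbitrarily near $p$. By upper semicontinuity, $F(p)$ contains both $(a,0)$ and $(a,1)$. Lemma \ref{lem:A}(i) now gives $B_{X^*}\notin\St(\omega_2)$.

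For the positive assertion, the Jordan decomposition and (F2) reduce the problem to the set of positive measures of mass at most one. Let $F$ be a minimal usco into that set, defined on a Baire space $Q$ of weight at most $\omega_1$. By (F1) and (F2) there is a residual set $D\subset Q$ such that, for $q\in D$, all measures in $F(q)$ have the same image $\mu_q$ under $\pi$. The map $q\mapsto\mu_q$ is continuous on $D$.

Suppose that $q\in D$ and $F(q)$ is not a singleton. Then $F(q)(u_a)$ is not a singleton for some $a\in A$. Outside the fibre over $a$, the function $u_a$ agrees with a Borel function that factors through $\pi$. Hence $\mu_q(\{a\})>0$. So there are a rational $\eps>0$ and a clopen set $I\ni a$ with
\[
\eps\le\mu_q(\{a\})\le\mu_q(I)<2\eps .
\]

Fix one of the countably many pairs $(I,\eps)$. Let $D'$ be the set of $q\in D$ such that $\mu_q(I)<2\eps$ and $\mu_q$ has an atom of mass at least $\eps$ in $I$. This atom is unique; call it $f(q)$. The set $\{(q,t):\mu_q(\{t\})\ge\eps\}$ is closed in $D\times\CC$. Therefore $D'$ is locally closed in $D$, and $f$ is continuous on $D'$. It remains to see that
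\[
\{q\in D':f(q)\in A\text{ and }F(q)(u_{f(q)})\text{ is not a singleton}\}
\]
is meagre in $D$.

Up to a nowhere dense set, $D'$ is a union of open subsets of $D$ of two kinds. On those of the first kind, $f$ has nowhere dense fibres, and Lemma \ref{lem:A}(ii) applies. On those of the second kind, $f$ has a constant value $a$. If $a\in A$, then $F(q)(u_a)$ is generically a singleton by (F1) and (F2). The Banach category theorem completes the proof.
\end{proof}

\subsection{The space $Z$}

Let $\Lambda$ be the set of nonzero limit ordinals below $\omega_2$. We need Gray's square with built-in diamond, which holds in $L$ \cite{ASS}; see also \cite{BR}. It provides sets $C_\delta,S_\delta\subset\delta$ for $\delta\in\Lambda$, with the following properties. Here $C'_\delta$ is the set of limit points of $C_\delta$ below $\delta$.
\begin{enumerate}[(G1)]
\item $C_\delta$ is closed and unbounded in $\delta$, and $\otp C_\delta\le\omega_1$.
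\item If $\beta\in C'_\delta$, then $C_\beta=C_\delta\cap\beta$ and $S_\beta=S_\delta\cap\beta$.
\item For every $S\subset\omega_2$ and every club $H\subset\omega_2$ there is $\delta$ with $\otp C_\delta=\omega_1$, $C'_\delta\subset H$ and $S_\delta=S\cap\delta$.
\end{enumerate}

Fix $n\ge1$. Let $e_\alpha$ be the unit vectors of $\ell_\infty(\omega_2)$, and let $P_\alpha$ be multiplication by the indicator of $[0,\alpha)$. On tuples, $P_\alpha$ acts coordinatewise. We shall define tuples $z_\delta=(z_\delta^1,\dots,z_\delta^n)\in\ell_\infty(\omega_2)^n$ for $\delta\in\Lambda$, and put
\[
Z_\alpha=\overline{\operatorname{span}}\big(\{e_\beta:\beta<\alpha\}\cup\{z_\beta^i:\beta\in\Lambda,\ \beta\le\alpha,\ i\le n\}\big).
\]
The recursion will maintain the conditions
\begin{equation}\label{eq:rec}
\begin{gathered}
\|z_\delta\|\le1,\qquad P_\delta z_\delta=z_\delta,\\
P_\beta z_\delta=z_\beta\ \ (\beta\in C'_\delta),\qquad P_\alpha z_\delta\in Z_\alpha^n\ \ (\alpha<\delta).
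\end{gathered}
\end{equation}

A \emph{term} is an $n$-tuple of formal finite rational combinations of the symbols $e_\alpha$ and $z^i_\alpha$. Once its symbols have been defined, we identify a term with its value. Fix a bijection $(\beta,t)\mapsto\langle\beta,t\rangle$ from the set of pairs consisting of an ordinal $\beta<\omega_2$ and a term $t$ onto $\omega_2$. There are three cases.
\begin{itemize}
\item If $C'_\delta$ is empty, let $z_\delta=0$.
\item If $C'_\delta$ is unbounded in $\delta$, let $z_\delta$ be the pointwise limit of $(z_\beta)_{\beta\in C'_\delta}$. These tuples extend one another, by (G2) and \eqref{eq:rec}.
\item Otherwise let $\beta=\max C'_\delta$. Suppose that exactly one term $t$ satisfies $\langle\beta,t\rangle\in S_\delta$, that all its indices are below $\delta$, and that $\|t\|\le1$. Then let $z_\delta=z_\beta+(t-P_\beta t)$. If any of this fails, let $z_\delta=z_\beta$.
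\end{itemize}
Conditions \eqref{eq:rec} persist. In the last case the two summands have disjoint supports, and by induction $P_\alpha$ maps every earlier generator into $Z_\alpha$.

Let $Z=\bigcup_{\alpha<\omega_2}Z_\alpha$. This is a closed subspace of density $\aleph_2$. We have $P_\alpha Z=Z_\alpha$ and $\dens Z_\alpha\le\aleph_1$. For $\delta\in\Lambda$, writing $Z_\delta^-=\overline{\bigcup_{\alpha<\delta}Z_\alpha}$, we have
\begin{equation}\label{eq:codim}
Z_\delta=Z_\delta^-+\operatorname{span}\{z_\delta^1,\dots,z_\delta^n\}.
\end{equation}
Since $\|z\|=\max\{\|P_\alpha z\|,\|z-P_\alpha z\|\}$, every functional $c$ on $Z$, or on $Z_\delta^-$ with $\alpha<\delta$, satisfies
\begin{equation}\label{eq:add}
\|c\|=\|cP_\alpha\|+\|c-cP_\alpha\| .
\end{equation}
Moreover $\|cP_\alpha\|$ increases to $\|c\|$. As $\omega_2$ has uncountable cofinality, each $c\in Z^*$ equals $cP_\alpha$ for all large $\alpha$.

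\begin{lemma}\label{lem:asp}
Every $Z_\alpha$ is an Asplund space.
\end{lemma}

\begin{proof}
We argue by induction. Finite-dimensional extensions preserve the Asplund property, so by \eqref{eq:codim} only $Z_\delta^-$ needs attention. It suffices to show that every nonempty bounded set $H\subset(Z_\delta^-)^*$ has nonempty relatively weak$^*$ open subsets of arbitrarily small diameter \cite{DGZ}.

Let $s=\sup_{c\in H}\|c\|$ and $\eps>0$. For some $\alpha<\delta$, the relatively open set $\{c\in H:\|cP_\alpha\|>s-\eps\}$ is nonempty. On it $\|c-cP_\alpha\|<\eps$, by \eqref{eq:add}. As $Z_\alpha$ is Asplund, this set has a nonempty relatively open subset on which the functionals $cP_\alpha$ differ by at most $\eps$. That subset has diameter at most $3\eps$.
\end{proof}

We set $W=X\times Z$.

\subsection{The power $W^n$ is weak Asplund}\label{sub:n}

Identify $W^n$ with $X^n\times Z^n$, and let $P_\alpha$ act as the identity on $X^n$. Real $n\times n$ matrices act on $Z^n$ in the natural way and commute with $P_\alpha$. The next proof maximizes successively over tails. This is the method behind the classical non-renormability results for $\ell_\infty^c(\Gamma)$ and for Haydon's tree spaces; see \cite{DGZ,Ha}.

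\begin{lemma}\label{lem:seal}
Let $f$ be a Lipschitz convex function on $W^n$. There are arbitrarily large $\delta\in\Lambda$ such that
\begin{equation}\label{eq:seal}
f(y+az_\delta+av)=f(y+az_\delta)
\end{equation}
for all $y\in X^n\times(Z_\delta^-)^n$, all $n\times n$ matrices $a$, and all $v\in Z^n$ with $P_\delta v=0$ and $\|v\|\le1$.
\end{lemma}

\begin{proof}
For $\gamma<\omega_2$, a \emph{task of level $\gamma$} is a triple $(y,a,j)$. Here $y$ belongs to a fixed dense subset of $X^n\times Z_\gamma^n$ of size at most $\aleph_1$, $a$ is a rational matrix, and $j\in\NN$. List the tasks of each level in order type $\omega_1$.

Fix a map $\xi\mapsto(\eta(\xi),\zeta(\xi))$ from the nonzero countable limit ordinals onto $\omega_1\times\omega_1$, with $\eta(\xi)<\xi$. Suppose that $\beta\in\Lambda$ and $\xi=\otp C_\beta$ is countable. Assign to $\beta$ the $\zeta(\xi)$-th task of level $\gamma$, where $\gamma$ is the $\eta(\xi)$-th element of $C_\beta$. If $\otp C_\delta=\omega_1$, then by (G2) every task whose level lies in $C_\delta$ is assigned to some $\beta\in C'_\delta$.

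Let $\beta$ have the task $(y,a,j)$, and put
\[
s_\beta=\sup\{f(y+az_\beta+ab):b\in Z^n,\ \|b\|\le1,\ P_\beta b=0\}.
\]
Terms of norm at most one are dense in the ball of $Z^n$. So there is such a term $t_\beta$ for which $b_\beta=t_\beta-P_\beta t_\beta$ satisfies
\[
f(y+az_\beta+ab_\beta)>s_\beta-1/j .
\]
Take $c_\beta\in\partial f(y+az_\beta+ab_\beta)$. Choose $\beta^*<\omega_2$ above $\langle\beta,t_\beta\rangle$ and above all indices of $t_\beta$, such that $c_\beta=c_\beta P_{\beta^*}$.

Apply (G3) to the set $S$ of all codes $\langle\beta,t_\beta\rangle$ and to a club $H$ of ordinals closed under $\beta\mapsto\beta^*$. By raising $\min H$ we can make the resulting $\delta$ as large as we wish.

Let $\beta\in C'_\delta$ have the task $(y,a,j)$, and let $\beta'$ be the next element of $C'_\delta$. Then $\beta=\max C'_{\beta'}$, $S_{\beta'}=S\cap\beta'$ and $\beta^*<\beta'$. So the recursion gave $z_{\beta'}=z_\beta+b_\beta$. Since $P_{\beta'}(z_\delta-z_{\beta'})=0$, the functional $c_\beta$ vanishes at $a(z_\delta-z_{\beta'})$. The subgradient inequality yields
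\[
f(y+az_\delta)\ge f(y+az_{\beta'})>s_\beta-1/j .
\]
On the other hand, for $v$ as in the statement, $b=z_\delta-z_\beta+v$ is admissible in the definition of $s_\beta$. Hence
\[
f(y+az_\delta+av)\le s_\beta<f(y+az_\delta)+1/j .
\]
This holds for every task whose level lies in $C_\delta$. By density we obtain ``$\le$'' in \eqref{eq:seal} for all $y$, $a$ and $v$. Applying it to $\pm v$ and using convexity gives equality.
\end{proof}

\begin{proposition}\label{prop:n}
$W^n$ is weak Asplund.
\end{proposition}

\begin{proof}
Let $f$ and $\delta$ be as in Lemma \ref{lem:seal}. Consider the bounded linear map
\[
(y,a,v)\mapsto y+az_\delta+v ,
\]
where $y\in X^n\times(Z_\delta^-)^n$, $a$ is an $n\times n$ matrix, and $v\in\ker P_\delta$. By \eqref{eq:codim} it maps onto $W^n$, so it is open. Therefore
\[
\Omega_\delta=\{y+az_\delta+v:a\text{ is invertible and }\|a^{-1}v\|<1\}
\]
is an open set. Its closure contains $X^n\times(Z_\delta^-)^n$. By \eqref{eq:seal}, $f=f\circ P_\delta$ on $\Omega_\delta$.

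The range $X^n\times Z_\delta^n$ of $P_\delta$ has density at most $\aleph_1$. By Lemmas \ref{lem:X} and \ref{lem:asp} and (F2), its dual ball is in $\St(\omega_1)$. So it is weak Asplund, by (F3). Preimages of residual sets under the open map $P_\delta$ are residual. Hence $f$ is generically G\^ateaux differentiable on $\Omega_\delta$.

As $\delta$ can be arbitrarily large, the union of these sets $\Omega_\delta$ is dense in $W^n$. The Banach category theorem completes the proof.
\end{proof}

\subsection{The power $W^{n+1}$ is not weak Asplund}\label{sub:n+1}

Fix a partition $(\Gamma_m)$ of $\omega_2$ into unbounded sets, and a sequence $(\theta_m)$ that is dense in the Euclidean unit sphere of $\RR^{n+1}$. View the elements of $E=Z^{n+1}$ as functions from $\omega_2$ to $\RR^{n+1}$. For $\gamma\in\Gamma_m$ consider the vector $\theta_me_\gamma$ and the functional $z\mapsto\theta_m\cdot z(\gamma)$. These form a bounded biorthogonal system. Condition (a) of Proposition \ref{prop:prod} holds because elements of $Z$ have bounded support.

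To check (b), let $z\in E$, and let $\gamma_m\in\Gamma_m$ increase to $\delta$. By \eqref{eq:codim},
\[
P_\delta z=u+\sum_{i=1}^nv_iz_\delta^i,
\qquad u\in(Z_\delta^-)^{n+1},\quad v_1,\dots,v_n\in\RR^{n+1}.
\]
The function $u$ is a uniform limit of functions whose supports are bounded below $\delta$, so $u(\gamma_m)\to0$. Choose a unit vector $\theta$ orthogonal to $v_1,\dots,v_n$. Along a subsequence with $\theta_m\to\theta$ we get $\theta_m\cdot z(\gamma_m)\to0$, which is (b).

By Proposition \ref{prop:prod} and Lemma \ref{lem:X}, the space $X\times Z^{n+1}$ is not weak Asplund. It is a quotient of $W^{n+1}$, so $W^{n+1}$ is not weak Asplund either.

Finally, let $D$ be the operator on $\ell_\infty(\omega_2)$ that multiplies the coordinates in $\Gamma_m$ by $2^{-m}$, and let $E$ now be the closure of $D(Z)$. This space contains every $e_\gamma$. Each $z\in E$ has bounded support and satisfies $\sup_{\gamma\in\Gamma_m}|z(\gamma)|\to0$. So the unit vectors and coordinate functionals satisfy (a) and (b), and $X\times E$ is not weak Asplund. The operator $(x,z)\mapsto(x,Dz)$ maps $W$ onto a dense subspace of $X\times E$. Together with Proposition \ref{prop:n}, this proves Theorem \ref{thm:power}. \qed

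\medskip

Proposition \ref{prop:prod} also applies to the subspace $c_0(\omega_2)$ of $Z$. Thus, for $n=1$, the weak Asplund space $W$ fails all three conclusions (a)--(c) of Theorem \ref{thm:char}.

\end{document}
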